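\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{A quantum Ramsey theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite and infinite Ramsey theorems for noncommutative hypergraphs, realized as operator systems on tensor powers of a Hilbert space $H$. If $\V$ is an operator system on the $r$-th symmetric or antisymmetric power of $H$, and $\dim H$ exceeds a polynomial in $k$, then on some $k$-dimensional subspace of $H$ the compression of $\V$ is exactly the space of $j$-body operators for some $j$. A similar classification holds on the full tensor power. For symmetric and antisymmetric powers there is also an infinite dimensional version, in which the only obstruction comes from finitely many analogues of compact operators.
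\end{abstract}

\maketitle

\section{Introduction}

Duan, Severini and Winter \cite{DSW} observed that an operator system governs the zero-error behaviour of a quantum channel, just as a graph does for a classical channel. Operator systems have since been studied as noncommutative graphs. Weaver \cite{W17} proved a finite Ramsey theorem for them. Kennedy, Kolomatski and Spivak \cite{KKS} gave an infinite one, and proposed operator systems as a setting for Ramsey theory.

Ramsey's original theorem \cite{R} concerns hypergraphs with edges of any size, and much of the theory built on it needs this generality. The noncommutative theory, including the later estimates in \cite{W19,AK,L,Z} and the selective version in \cite{M}, has dealt with graphs. In this paper we prove the noncommutative Ramsey theorem for hypergraphs.

Hilbert spaces are complex, $\B(H)$ denotes the bounded operators on $H$, and an \emph{operator system} is a self-adjoint subspace of $\B(H)$ containing the identity. Weak density refers to the weak operator topology. If $E\subseteq H$ is a closed subspace with projection $P$, then $\V_E$ denotes the compression $P\V P$, regarded as a subspace of $\B(E)$. The two theorems for graphs read as follows.

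\begin{thm}[Weaver]\label{thm:weaver}
If $\dim H\geq 8k^{11}$ and $\V\subseteq\B(H)$ is an operator system, then there is a $k$-dimensional subspace $E$ with $\V_E=\B(E)$ or $\V_E=\bC I_E$.
\end{thm}

\begin{thm}[Kennedy--Kolomatski--Spivak]\label{thm:kks}
If $H$ is infinite dimensional and $\V\subseteq\B(H)$ is an operator system, then there is an infinite dimensional closed subspace $E$ such that $\V_E$ is either weakly dense in $\B(E)$, or is finite dimensional and consists of compact perturbations of scalars.
\end{thm}

To pass to hypergraphs, let $(h_v)$ be an orthonormal basis of $H$ indexed by a set of vertices, and write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$. An edge $(v,w)$ of a graph is encoded by $h_vh_w^*$. In the same way, an edge $(v_1,\ldots,v_r,w_1,\ldots,w_r)$ is encoded by
\[
(h_{v_1}\otimes\cdots\otimes h_{v_r})(h_{w_1}\otimes\cdots\otimes h_{w_r})^*\in\B(H^{\otimes r}).
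\]
Restricting to a set of vertices amounts to compressing by a projection of the form $P^{\otimes r}$. We therefore regard an operator system $\V\subseteq\B(H^{\otimes r})$ as a noncommutative hypergraph, and write $\V_E$ for $P^{\otimes r}\V P^{\otimes r}$, acting on $E^{\otimes r}$.

The results are simplest for identical particles. Throughout, $F^rH\subseteq H^{\otimes r}$ denotes either the symmetric or the antisymmetric power, the choice being fixed, and $\Pi_r$ is the projection onto it. We put $F^0H=H^{\otimes0}=\bC$. For $0\leq j\leq r$, the space of \emph{$j$-body operators} is
\[
\cL^r_j(H)=\{\Pi_r(B\otimes I^{\otimes(r-j)})\Pi_r: B\in\B(H^{\otimes j})\}\subseteq\B(F^rH).
\]
These operator systems increase from the scalars, for $j=0$, to $\B(F^rH)$, for $j=r$.

\begin{defn}
Let $\V$ be a subspace of $\B(F^rH)$. A finite dimensional subspace $E\subseteq H$ is \emph{homogeneous of order $j$} for $\V$ if $\V_E=\cL^r_j(E)$. If $j=r$ and $\dim E=k$, then $E$ is a \emph{quantum $k$-clique}. An \emph{infinite quantum clique} is an infinite dimensional closed subspace $E$ such that $\V_E$ is weakly dense in $\B(F^rE)$.
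\end{defn}

Our main finite result is the following. Put $\gamma_0=1$ and $\gamma_r=2r+(2r-1)\gamma_{r-1}$.

\begin{thm}\label{thm:finite}
For every $r\geq1$ there is a constant $C_r$ such that if $\dim H\geq C_rk^{\gamma_r}$, then every operator system $\V\subseteq\B(F^rH)$ has a $k$-dimensional homogeneous subspace.
\end{thm}

Two features differ from the classical theorem. There are $r+1$ outcomes, somewhat as in the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER}. Also, the bound is polynomial for every $r$, whereas classical hypergraph Ramsey numbers grow like a tower whose height increases with the size of the edges \cite{EHR}.

For the threshold at which $r$-body behaviour can be either completed or removed, we find the exact order of growth.

\begin{thm}\label{thm:sharp}
Let $N_r(k,m)$ be the least $n$ such that every operator system $\V\subseteq\B(F^r\bC^n)$ has either a quantum $k$-clique or an $m$-dimensional subspace $E$ with $\V_E\subseteq\cL^r_{r-1}(E)$. There is $c_r>0$ such that for all $k,m\geq2r$,
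\[
c_r\,k^{2r}m^{2r-1}\leq N_r(k,m)\leq 2r4^r\,k^{2r}m^{2r-1}.
\]
\end{thm}

In particular, the best exponent in Theorem \ref{thm:finite} lies between $4r-1$ and $\gamma_r$. We do not determine it for $r\geq2$.

Next consider the full tensor power. Let $U_\sigma$ denote the unitary that permutes tensor factors according to $\sigma$. A \emph{pattern} is a map $\B(E^{\otimes j})\to\B(E^{\otimes r})$, where $0\leq j\leq r$, of the form
\begin{equation}\label{eq:pattern}
B\mapsto\sum_{\sigma,\tau\in S_r}c_{\sigma,\tau}\,U_\sigma(B\otimes I^{\otimes(r-j)})U_\tau,\qquad c_{\sigma,\tau}\in\bC.
\end{equation}
A subspace of $\B(E^{\otimes r})$ is \emph{canonical} if it is the sum of the ranges of finitely many patterns. Its compression to any subspace of $E$ is given by the same patterns. In particular, subspaces of $E$ of equal dimension cannot be told apart, which is the usual conclusion of a Ramsey theorem.

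\begin{thm}\label{thm:tensor}
For every $r\geq1$ there is a constant $C$ such that if $k\geq2$ and $\dim H\geq k^C$, then for every subspace $\V\subseteq\B(H^{\otimes r})$ there is a $k$-dimensional subspace $E\subseteq H$ such that $\V_E$ is canonical.
\end{thm}

Since their conclusions pass to subspaces, Theorems \ref{thm:finite} and \ref{thm:tensor} can be applied repeatedly. This treats any fixed number of operator systems at once, again with polynomial bounds.

The infinite theorem needs a substitute for compactness. A bounded operator $G:F^pH\to F^qH$ has \emph{bidegree} $(p,q)$ and \emph{degree} $p+q$. Its compression $G_E$ maps $F^pE$ to $F^qE$. If $C$ has bidegree $(p',q')$, put
\[
G\odot C=\Pi_{q+q'}(G\otimes C)\Pi_{p+p'}.
\]
This product is associative, commutative up to sign, and compatible with compression. Note that $\cL^r_j(H)=\B(F^jH)\odot\Pi_{r-j}$. For a finite set $\G$ of operators of positive degree, let $\langle\G\rangle_r\subseteq\B(F^rH)$ be the span of all products $G\odot C$ of bidegree $(r,r)$ with $G\in\G$. We call such a space a \emph{finitely generated ideal}.

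An operator $K$ of positive degree is \emph{negligible} if for every $\epsilon>0$ there is a closed subspace $M\subseteq H$ of finite codimension with $\|K_M\|<\epsilon$. In bidegree $(1,1)$ this just says that $K$ is compact.

\begin{defn}
An infinite dimensional closed subspace $E\subseteq H$ is \emph{almost homogeneous of order $j$} for $\V\subseteq\B(F^rH)$ if there are a weakly dense subspace $\W\subseteq\B(F^jE)$ and a finite set $\K$ of negligible operators over $E$ such that
\[
\V_E+\langle\K\rangle_r=\W\odot\Pi_{r-j}+\langle\K\rangle_r.
\]
\end{defn}

We will see in Lemma \ref{lem:unique} that $j$ is determined by $\V$ and $E$.

\begin{thm}\label{thm:infinite}
Let $H$ be infinite dimensional, let $r\geq1$, and let $\V\subseteq\B(F^rH)$ be an operator system. Exactly one of the following holds.
\begin{enumerate}
\item $\V$ has an infinite quantum clique.
\item $\V$ is contained in a finitely generated ideal.
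\end{enumerate}
In the second case, $\V$ has an almost homogeneous subspace of some order $j<r$.
\end{thm}

When $r=1$, the members of $\K$ of degree one vanish on a subspace of finite codimension, and we recover Theorem \ref{thm:kks}.\footnote{Our proof is independent of \cite{KKS}. In particular it avoids Lemma 2.1 of the arXiv version, which passes from weak density of $T\V T^*$ to weak density of $\V_{\ker(T)^\perp}$ and fails as stated. Let $T$ be positive, compact and injective, let $\xi,\eta$ be orthonormal with span meeting the range of $T$ only in $0$, and let $\V=\{A:\langle A\xi,\eta\rangle=\langle A\eta,\xi\rangle=0\}$. If a finite rank operator $S$ annihilates $T\V T$, then $TST$ has range in that span, so $S=0$. Thus $T\V T$ is weakly dense, but $\V$ is not.}

The next three examples show that the forms appearing in these theorems cannot be avoided.

\begin{example}\label{ex:distinct}
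The compression of $\cL^r_j(H)$ to $E$ is $\cL^r_j(E)$, and these spaces are distinct when $\dim E\geq2r$. Indeed, let $j\geq1$, let $h_1,\ldots,h_{r+j}\in E$ be orthonormal, and put $\xi=\Pi_r(h_1\otimes\cdots\otimes h_r)$ and $\eta=\Pi_r(h_{j+1}\otimes\cdots\otimes h_{j+r})$. Only $r-j$ of the vectors occur in both, so $\langle A\xi,\eta\rangle=0$ for all $A\in\cL^r_{j-1}(E)$. This fails for the $j$-body operator defined by $B=(h_{r+1}\otimes\cdots\otimes h_{r+j})(h_1\otimes\cdots\otimes h_j)^*$. Hence all $r+1$ outcomes in Theorem \ref{thm:finite} are needed.
\end{example}

\begin{example}
For real $\lambda$, the operators $I\otimes I$ and $B\otimes I+\lambda I\otimes B$, with $B\in\B(H)$, span a canonical operator system. Different values of $\lambda$ give different compressions to every subspace of dimension at least two. Hence no finite list of forms would suffice in Theorem \ref{thm:tensor}.
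\end{example}

\begin{example}
Let $K\in\B(H)$ be positive, compact and injective, and let $\V$ be spanned by $\Pi_r$ and $K\odot\Pi_{r-1}$. The compression of $\V$ to any infinite dimensional closed subspace $E$ has dimension two, so it is not dense in any $\cL^r_j(E)$. Hence the negligible operators cannot be dropped from Theorem \ref{thm:infinite}.
\end{example}

Theorem \ref{thm:finite} has a direct meaning for error correction. The operator system of a channel with Kraus operators $(T_a)$ is the span of the products $T_a^*T_b$. It determines the error correcting codes of the channel \cite{KL} and its zero-error capacities \cite{DSW}. In this sense, arbitrary noise on identical particles looks like particle loss on a suitable set of modes.

\begin{cor}\label{cor:channel}
Let $H$ be finite dimensional with $\dim H\geq C_rk^{\gamma_r}$. For every quantum channel with input space $F^rH$ there are a $k$-dimensional subspace $E\subseteq H$ and $0\leq j\leq r$ such that the restriction of the channel to states on $F^rE$ has the same operator system as the channel that discards $j$ of the $r$ particles.
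\end{cor}

We know of two earlier lines of work in higher degree. Qiao \cite{Q} and Chen and Ye \cite{CY} proved Ramsey theorems for bilinear and multilinear maps, in which a restriction is either complete or zero. There is no inner product there, and so there are no intermediate forms. Dol'nikov and Karasev \cite{DK} proved the Gromov--Milman conjecture that a single real form of even degree becomes a multiple of a power of the norm on some subspace, without an explicit bound. In the symmetric case, Theorem \ref{thm:finite} is a Hermitian analogue for spaces of forms of unrestricted dimension.

Our proofs are self-contained, but three ideas have precedents. For operators on $H$, Lemma \ref{lem:compression} is essentially a result of Zhang \cite{Z}, which we know from the account of Liu \cite{L}. Both authors use second variations, as we do. Differentiating an identity at a point of maximal rank, as in Lemma \ref{lem:taylor}, is familiar from work on ranks of tensors \cite{CM,KLP}. The averaging in Lemma \ref{lem:step} is in the spirit of the stabilization of polynomials on Banach spaces \cite{HH}.

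Section \ref{sec:compression} shows how to simplify finitely many operators by a compression. Section \ref{sec:reduction} shows that a space without large cliques is controlled by finitely many operators, however large its dimension. Sections \ref{sec:finite} and \ref{sec:infinite} treat finite and infinite dimensional subspaces respectively, and the proofs of the main results are completed in Section \ref{sec:main}.

\section{Compression lemma}\label{sec:compression}

A \emph{tensor} of bidegree $(p,q)$ over $H$ is a bounded operator $G:H^{\otimes p}\to H^{\otimes q}$. We identify operators from $F^pH$ to $F^qH$ with tensors satisfying $G=\Pi_qG\Pi_p$. For a Hilbert space $L$ and $X,Y\in\B(L,H)$, write
\[
G[X,Y]=(Y^*)^{\otimes q}GX^{\otimes p},\qquad G[X]=G[X,X].
\]
Thus $G_E=G[X]$, where $X$ is the inclusion of $E$ in $H$.

For a set $\G$ of tensors, let $\J(\G)$ denote the span, in each bidegree, of the tensors $U_\sigma(G\otimes C)U_\tau$, where $G\in\G$ and $C$ is any tensor over $H$. Put $\T(H)=\J(\{I_H\})$. This space is zero in bidegree $(p,q)$ if $pq=0$. Note that if $G_E\in\T(E)$ for all $G\in\G$, then $\J(\G)_E\subseteq\T(E)$.

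\begin{lem}\label{lem:compression}
Let $G_1,\ldots,G_s$ be tensors over $H$ of degrees $d_1,\ldots,d_s\geq1$. If
\[
\dim H>m+\sum_{i=1}^s d_im^{d_i-1},
\]
then there is an $m$-dimensional subspace $E\subseteq H$ with $(G_i)_E\in\T(E)$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $H$ is finite dimensional. Put $G_0=I_H$ and $d_0=2$. In each bidegree, let $Q$ be the projection onto $\T(\bC^m)^\perp$ for the Hilbert--Schmidt norm $\|\cdot\|_2$. Let $X$ minimize
\[
\Psi(X)=\sum_{i=0}^s\|Q(G_i[X])\|_2^2
\]
over $X\in\B(\bC^m,H)$ with $\|X\|_2=1$. It suffices to show that $\Psi(X)=0$. For then $X^*X$ is scalar, so $X$ is a multiple of an isometry, and we can take $E$ to be its range.

Choose a unit vector $y$ orthogonal to the range of $X$ such that $\langle G_i\xi,\eta\rangle=0$ whenever $\xi,\eta$ are elementary tensors, one of their $d_i$ factors is $y$, and the others lie in the range of $X$. This imposes at most $m+\sum_{i\geq1}d_im^{d_i-1}$ complex linear conditions, so $y$ exists. For a unit vector $u\in\bC^m$ and small $t>0$, put
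\[
X_t=\sqrt{1-t^2}\,X+t\,yu^*.
\]
Then $\|X_t\|_2=1$. By the choice of $y$ there are no terms of first order in the expansion
\[
G_i[X_t]=(1-t^2)^{d_i/2}G_i[X]+t^2R_i(u)+O(t^3).
\]
Here $R_i(u)$ is the sum of the terms in which $yu^*$ replaces $X$ in exactly two positions.

Average over $u$ in the unit sphere. A term with both positions on the same side of $G_i$ changes sign when $u$ is multiplied by $\sqrt{-1}$, so its average is zero. A term with one position on each side has the form $U_\sigma(C\otimes uu^*)U_\tau$ with $C$ independent of $u$. Its average lies in $\T(\bC^m)$, because the average of $uu^*$ is $I/m$. Hence $Q(R_i(u))$ has average zero, and the average of $\Psi(X_t)$ is
\[
\Psi(X)-t^2\sum_{i=0}^sd_i\|Q(G_i[X])\|_2^2+O(t^3).
\]
By minimality, the sum is zero.
\end{proof}

\section{Reduction to the finitely generated case}\label{sec:reduction}

It is convenient to treat all symmetries together. The group algebra $\Gamma_j=\bC[S_j\times S_j]$ acts on $\B(H^{\otimes j})$ by $(\sigma,\tau)\cdot B=U_\sigma BU_\tau^{-1}$. This action commutes with the maps $B\mapsto B[X,Y]$. Since $\Gamma_j$ is semisimple, its unit is a sum of at most $(j!)^2$ orthogonal primitive idempotents, and $\Gamma_j\pi$ is a minimal left ideal for each primitive idempotent $\pi$.

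Fix $r\geq1$. A \emph{type} $\A$ is a finite list of pairs $(j_i,\pi_i)$, where $0\leq j_i\leq r$ and $\pi_i\in\Gamma_{j_i}$ is a primitive idempotent. We write
\[
\A(H)=\bigoplus_i\pi_i\cdot\B(H^{\otimes j_i}),
\]
and define $B[X,Y]$ and $B_E$ coordinatewise for $B=(B_i)\in\A(H)$. For example, $\B(F^jH)$ is given by a single pair, whose idempotent acts by $B\mapsto\Pi_jB\Pi_j$.

In the next two lemmas, $\V$ is a subspace of $\A(H)$, and $1\leq k\leq\dim H$. We put $D=\dim\A(\bC^k)$ and let $\rho$ be the maximum of $\dim\V[X,Y]$ over $X,Y\in\B(\bC^k,H)$.

\begin{lem}\label{lem:diagonal}
There is a nonzero continuous function $f$ on $\B(\bC^k,H)$, polynomial over the real numbers, such that $\dim\V[X]=\rho$ whenever $f(X)\neq0$. If $\rho=D$, then there is a $k$-dimensional subspace $E$ with $\V_E=\A(E)$.
\end{lem}

\begin{proof}
Choose $B^1,\ldots,B^\rho\in\V$ such that some $\rho\times\rho$ minor $g(X,Y)$ of the vectors $B^1[X,Y],\ldots,B^\rho[X,Y]$ is not identically zero. This is a polynomial that is holomorphic in $X$ and antiholomorphic in $Y$, so it is determined by its values for $X=Y$. Hence we can take $f(X)=g(X,X)$. Since injective operators are dense, there is an injective $X$ with $f(X)\neq0$. If $E$ is its range, then $\V[X]$ and $\V_E$ differ by the invertible change of variables $X:\bC^k\to E$. The second assertion follows.
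\end{proof}

\begin{lem}\label{lem:taylor}
Suppose that $\dim\V[X_0,Y_0]=\rho$ and that $\mu=(\mu_i)$ is a nonzero linear functional on $\A(\bC^k)$ annihilating $\V[X_0,Y_0]$. Among the indices with $\mu_u\neq0$, choose $u$ so that $j=j_u$ is maximal. Then there are elements $a_i\in\pi_u\Gamma_j$ and a set $\G$ of at most $(4^j-1)D$ tensors over $H$, with degrees between $1$ and $2j$, such that
\begin{equation}\label{eq:relation}
B_u+\sum_{i\neq u,\ j_i=j}a_i\cdot B_i\in\J(\G)\qquad\text{for all }B\in\V.
\end{equation}
\end{lem}

\begin{proof}
Choose $B^1,\ldots,B^\rho\in\V$ and $C^1,\ldots,C^{D-\rho-1}\in\A(\bC^k)$ such that the vectors $B^n[X_0,Y_0]$ and $C^n$ together form a basis of $\ker\mu$. Define functionals on $\A(\bC^k)$ by
\[
\mu_{X,Y}(C)=\det\big(C,B^1[X,Y],\ldots,B^\rho[X,Y],C^1,\ldots,C^{D-\rho-1}\big),
\]
with the determinant normalized so that $\mu_{X_0,Y_0}=\mu$. By the maximality of $\rho$, we have $\mu_{X,Y}(B[X,Y])=0$ for all $B\in\V$ and all $X,Y$. In coordinates, this reads
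\begin{equation}\label{eq:identity}
\sum_{\alpha=1}^Df_\alpha(X,Y)\,b_\alpha(X,Y)=0,
\end{equation}
where the $b_\alpha$ are the coordinates of $B[X,Y]$, and the $f_\alpha$ do not depend on $B$.

Since $\mu_u\neq0$, there are elementary tensors $\xi=\xi_1\otimes\cdots\otimes\xi_j$ and $\eta=\eta_1\otimes\cdots\otimes\eta_j$ over $\bC^k$ with $\mu_u(\pi_u\cdot\eta\xi^*)\neq0$. For vectors $x_n,y_n\in H$ and scalar variables $z_n,w_n$, substitute
\[
X=X_0+\sum_{n=1}^jz_n\,x_n\xi_n^*,\qquad Y^*=Y_0^*+\sum_{n=1}^jw_n\,\eta_ny_n^*.
\]
For $S,T\subseteq\{1,\ldots,j\}$, write $z^S=\prod_{n\in S}z_n$ and $x_S=\bigotimes_{n\in S}x_n$, and similarly for $w^T$ and $y_T$. Call a polynomial in $z,w$ \emph{regular} if the coefficient of each $z^Sw^T$ has the form $\langle Gx_S,y_T\rangle$ for a tensor $G$ that does not depend on the $x_n$ and $y_n$. The matrix entries of $B[X,Y]$ are regular, since their coefficients are obtained by inserting columns of $X_0$ and $Y_0$ in some positions of a bounded operator. Sums and products of regular polynomials are regular, since tensor products of bounded operators are bounded. Hence $f_\alpha$ and $b_\alpha$ are regular. Let $\G$ consist of the tensors arising from the $f_\alpha$ for $(S,T)\neq(\emptyset,\emptyset)$.

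Now take the coefficient of $z_1\cdots z_jw_1\cdots w_j$ in \eqref{eq:identity}, and put $x=x_1\otimes\cdots\otimes x_j$ and $y=y_1\otimes\cdots\otimes y_j$. The terms that use a nonconstant coefficient of some $f_\alpha$ sum to $\langle Jx,y\rangle$, where $J\in\J(\G)$ depends only on $B$. The remaining terms give $\mu$ applied to the coefficient of $z_1\cdots z_jw_1\cdots w_j$ in $B[X,Y]$. Summands with $j_i<j$ have no such coefficient, and $\mu_i=0$ if $j_i>j$. If $j_i=j$, then the coefficient in $B_i[X,Y]$ is
\[
\sum_{g\in S_j\times S_j}\langle(g^{-1}\cdot B_i)x,y\rangle\;g\cdot\eta\xi^*,
\]
and it is fixed by $\pi_i$. Since elementary tensors span a dense subspace, we obtain
\begin{equation}\label{eq:pre}
\sum_{j_i=j}c_i\cdot B_i=-J\in\J(\G),\qquad c_i=\sum_g\mu_i(\pi_ig\cdot\eta\xi^*)\,g^{-1}\in\Gamma_j.
\end{equation}

The coefficient of the identity in $c_u$ is nonzero. Moreover, for any linear functional $\phi$ on $\Gamma_j$ and any $b\in\Gamma_j$, we have $\big(\sum_g\phi(g)g^{-1}\big)b=\sum_g\phi(bg)g^{-1}$, as is clear when $b$ is a group element. It follows that $c_u\pi_u=c_u$. Thus $c_u$ is a nonzero element of the minimal left ideal $\Gamma_j\pi_u$, and $ac_u=\pi_u$ for some $a\in\Gamma_j$. Applying $\pi_ua$ to \eqref{eq:pre} gives \eqref{eq:relation}, with $a_i=\pi_uac_i$.
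\end{proof}

\begin{prop}\label{prop:reduction}
Let $\V$ be a subspace of $\A(H)$, let $k,m\geq1$, and put $D=\dim\A(\bC^k)$. Suppose that $\dim H\geq\max\{k,\,2r4^rDm^{2r-1}\}$. Then one of the following holds.
\begin{enumerate}
\item There is a $k$-dimensional subspace $E$ with $\V_E=\A(E)$.
\item There are an $m$-dimensional subspace $E$, an index $u$ and elements $a_i\in\pi_u\Gamma_{j_u}$ such that
\[
B_u+\sum_{i\neq u,\ j_i=j_u}a_i\cdot B_i\in\T(E)\qquad\text{for all }B\in\V_E.
\]
\end{enumerate}
\end{prop}

\begin{proof}
If $\rho=D$, apply Lemma \ref{lem:diagonal}. Otherwise $D\geq1$, and Lemma \ref{lem:taylor} gives \eqref{eq:relation} for a set $\G$ of at most $(4^r-1)D$ tensors of degree at most $2r$. Since
\[
m+(4^r-1)D\cdot2rm^{2r-1}<2r4^rDm^{2r-1},
\]
Lemma \ref{lem:compression} gives an $m$-dimensional subspace $E$ with $\J(\G)_E\subseteq\T(E)$.
\end{proof}

\section{Finite dimensional case}\label{sec:finite}

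\begin{lem}\label{lem:upper}
Let $\V$ be a subspace of $\B(F^rH)$, and suppose that $\dim H\geq2r4^rk^{2r}m^{2r-1}$. Then $\V$ has either a quantum $k$-clique or an $m$-dimensional subspace $E$ with $\V_E\subseteq\cL^r_{r-1}(E)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:reduction} to the type with $\A(H)=\B(F^rH)$, for which $D\leq k^{2r}$. In the second case, every $B\in\V_E$ lies in $\T(E)$ and satisfies $B=\Pi_rB\Pi_r$. Since $\Pi_rU_\sigma=U_\sigma\Pi_r=\pm\Pi_r$, it follows that $B\in\cL^r_{r-1}(E)$.
\end{proof}

\begin{lem}\label{lem:lower}
There is $c_r>0$ such that if $k,m\geq2r$ and $n<c_rk^{2r}m^{2r-1}$, then some operator system $\V\subseteq\B(F^r\bC^n)$ has no quantum $k$-clique and no $m$-dimensional subspace $E$ with $\V_E\subseteq\cL^r_{r-1}(E)$.
\end{lem}

\begin{proof}
Write $d_j(m)=\dim F^j\bC^m$ and $D=d_r(k)^2$. Let $\V$ be spanned by the identity and self-adjoint operators $A_1,\ldots,A_{D-2}$. Then $\dim\V<D$, so $\V$ has no quantum $k$-clique. If $n<m$ there is nothing more to prove.

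Let $N$ be the codimension of $\cL^r_{r-1}(\bC^m)$ in $\B(F^r\bC^m)$. For a fixed $m$-dimensional subspace $E$, the tuples $(A_i)$ with $\V_E\subseteq\cL^r_{r-1}(E)$ form a real subspace of codimension $(D-2)N$. These subspaces form a smooth vector bundle over the Grassmannian, which has real dimension $2m(n-m)$. If $2mn<(D-2)N$, then their union has measure zero, and any tuple outside it gives the required operator system.

For $k,m\geq2r$, both choices of $F^r$ satisfy $d_r(m)\geq(m/r)^r$ and $d_{r-1}(m)\leq\frac{r}{r+1}d_r(m)$, and $D\geq4$. Hence
\[
D-2\geq\tfrac12(k/r)^{2r},\qquad N\geq d_r(m)^2-d_{r-1}(m)^2\geq\Big(1-\frac{r^2}{(r+1)^2}\Big)(m/r)^{2r}.
\]
The result follows.
\end{proof}

A \emph{natural map} $\theta:\A'\to\A$ between types is a matrix whose entries are patterns \eqref{eq:pattern} of the appropriate degrees, or zero, and which maps $\A'(H)$ into $\A(H)$ for every $H$. Natural maps are closed under composition and satisfy $\theta(B)_E=\theta(B_E)$. The \emph{weight} of a type is $\sum_iR^{j_i}$, where $R=(r!)^4+1$.

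\begin{prop}\label{prop:types}
For every $w\geq0$ there is an integer $C(w)\geq1$ with the following property. If $\A$ has weight at most $w$, if $k\geq2$ and $\dim H\geq k^{C(w)}$, and if $\V$ is a subspace of $\A(H)$, then there are a $k$-dimensional subspace $E$ and a natural map $\theta:\A'\to\A$ such that $\V_E=\theta(\A'(E))$.
\end{prop}

\begin{proof}
We use induction on $w$. If $w=0$, then $\A(H)=0$ and we take $C(0)=1$. For $w\geq1$, put $m=k^{C(w-1)}$. Since $\dim\A(\bC^k)\leq wk^{2r}$ and $k\geq2$, we can choose $C(w)$ independently of $k$ so that Proposition \ref{prop:reduction} applies. In its first case we take $\theta$ to be the identity.

In the second case, call the $m$-dimensional subspace $M$ and put $j=j_u$. Form a type $\A_1$ by deleting the pair with index $u$. If $j\geq1$, also add one pair $(j-1,\pi)$ for every triple $(\sigma,\tau,\pi)$, where $\sigma,\tau\in S_j$ and $\pi$ runs through a decomposition of the unit of $\Gamma_{j-1}$ into primitive idempotents. At most $R-1$ pairs are added, so $\A_1$ has weight at most $w-1$.

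Denote the new coordinates by $C_{\sigma,\tau,\pi}$. Let $\theta_1:\A_1\to\A$ be the natural map that keeps the coordinates $B_i$ for $i\neq u$ and sets
\[
B_u=-\sum_{i\neq u,\ j_i=j}a_i\cdot B_i+\pi_u\cdot\sum_{\sigma,\tau,\pi}U_\sigma(C_{\sigma,\tau,\pi}\otimes I)U_\tau.
\]
The element of $\T(M)$ in Proposition \ref{prop:reduction} is fixed by $\pi_u$, so $\V_M\subseteq\theta_1(\A_1(M))$. Thus $\V_M=\theta_1(\V')$ for a subspace $\V'\subseteq\A_1(M)$. By induction, $\V'_E=\theta_2(\A'(E))$ for a $k$-dimensional subspace $E\subseteq M$ and a natural map $\theta_2$. Then $\V_E=\theta_1\theta_2(\A'(E))$.
\end{proof}

\section{Infinite dimensional case}\label{sec:infinite}

In this section $H$ is infinite dimensional, and all operators act between the spaces $F^pH$. For $h\in H$, let $a^*(h):F^{p-1}H\to F^pH$ be the creation operator $\xi\mapsto\sqrt p\,\Pi_p(h\otimes\xi)$, and let $a(h)$ be its adjoint. We use the following standard facts.

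Creation operators commute in the symmetric case and anticommute in the antisymmetric case, and $a(h)a^*(h)=1\pm a^*(h)a(h)$ for unit vectors $h$. If $h_n\to0$ weakly, then $a(h_n)\to0$ strongly on each $F^pH$. Finally, for orthogonal closed subspaces $M$ and $L$ there is a unitary identification
\begin{equation}\label{eq:fock}
F^p(M\oplus L)=\bigoplus_{s=0}^pF^sM\otimes F^{p-s}L,
\end{equation}
under which $a^*(x_1)\cdots a^*(x_s)\xi$ corresponds to $(a^*(x_1)\cdots a^*(x_s)1)\otimes\xi$ for $x_i\in M$ and $\xi\in F^{p-s}L$. These identifications are associative.

Fix an orthonormal sequence $(h_n)$ in $H$ and a free ultrafilter $\omega$ on the positive integers. For $G$ of bidegree $(p,q)$, define an operator of bidegree $(p-1,q-1)$ by the weak limit
\[
\partial G=\lim_{n\to\omega}a(h_n)\,G\,a^*(h_n),
\]
with $\partial G=0$ if $pq=0$. Then $\partial\Pi_p=\Pi_{p-1}$ for $p\geq1$. Using \eqref{eq:fock}, define
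\[
\Theta(G;M,L)=\bigoplus_sI_{F^sM}\otimes(\partial^sG)_L\ :\ F^p(M\oplus L)\to F^q(M\oplus L).
\]
We will construct subspaces on which $G$ is close to this model.

\begin{lem}\label{lem:step}
Let $L\subseteq H$ be finite dimensional, let $\G$ be a finite set of operators, and let $\epsilon>0$. The unit vectors $e\perp L$ such that
\[
\|G_{\bC e\oplus L}-\Theta(G;\bC e,L)\|<\epsilon\qquad\text{for all }G\in\G
\]
form a nonempty open subset of the unit sphere of $L^\perp$.
\end{lem}

\begin{proof}
The blocks of $G_{\bC e\oplus L}$ with respect to \eqref{eq:fock} are the compressions to $L$ of
\begin{equation}\label{eq:block}
(s!\,t!)^{-1/2}\,a(e)^t\,G\,a^*(e)^s,
\end{equation}
where only $s,t\leq1$ occur in the antisymmetric case. The corresponding block of $\Theta(G;\bC e,L)$ is $(\partial^sG)_L$ if $s=t$, and is zero otherwise. There are finitely many blocks and they depend continuously on $e$, so the set is open.

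Let $e=N^{-1/2}(h_{n_1}+\cdots+h_{n_N})$, and write $\Lim$ for the iterated weak limit along $\omega$, taken first in $n_N$ and last in $n_1$. Then $a(e)^tGa^*(e)^s$ is $N^{-(s+t)/2}$ times a sum of uniformly bounded terms, indexed by pairs of maps $\phi:\{1,\ldots,s\}\to\{1,\ldots,N\}$ and $\psi:\{1,\ldots,t\}\to\{1,\ldots,N\}$. In each term, arrange that the factors involving $n_i$ for larger $i$ are closer to $G$. Each limit in $\Lim$ then replaces a bounded operator $G'$ by the weak limit of $a(h_n)^\beta G'a^*(h_n)^\alpha$ for some $\alpha,\beta\geq0$. This is zero if exactly one of $\alpha,\beta$ is zero, and is $\partial G'$ if $\alpha=\beta=1$.

Hence only terms for which $\phi$ and $\psi$ have the same range survive. If $s\neq t$, there are $O(N^{\min\{s,t\}})$ of these. If $s=t$, there are $s!\,N(N-1)\cdots(N-s+1)$ in which $\phi$ and $\psi$ are injective, each with limit $\partial^sG$, and $O(N^{s-1})$ others. So as $N\to\infty$, the iterated limit of \eqref{eq:block} tends in norm to $\partial^sG$ if $s=t$, and to zero otherwise.

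Fix a large $N$. Since $L$ is finite dimensional, compressions to $L$ converge in norm under $\Lim$, and the projection of $e$ onto $L$ tends to zero. We can therefore choose distinct $n_1,\ldots,n_N$ such that all the blocks are as close as we wish to the required values, and $e$ is as close as we wish to $L^\perp$. Now replace $e$ by its normalized projection onto $L^\perp$.
\end{proof}

For an orthonormal sequence $(e_n)$ with closed span $E$, write $L_n=\operatorname{span}\{e_1,\ldots,e_n\}$, $L_0=0$ and $M_n=E\cap L_n^\perp$. Say that $e_n$ is \emph{good} for $G$ if
\[
\|(\partial^sG)_{L_n}-\Theta(\partial^sG;\bC e_n,L_{n-1})\|<2^{-n}\qquad\text{for all }s\geq0.
\]
By Lemma \ref{lem:step}, given $e_1,\ldots,e_{n-1}$ and finitely many operators, the unit vectors $e_n\perp L_{n-1}$ that are good for all of them form a nonempty relatively open set.

\begin{lem}\label{lem:telescope}
If $e_n$ is good for $G$ for all $n>m$, then
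\[
\|G_E-\Theta(G;M_m,L_m)\|\leq2^{-m}.
\]
\end{lem}

\begin{proof}
Put $\Theta_n=\Theta(G;M_n,L_n)$. Since $M_{n-1}=M_n\oplus\bC e_n$, associativity gives
\[
\Theta_n-\Theta_{n-1}=\bigoplus_sI_{F^sM_n}\otimes\big((\partial^sG)_{L_n}-\Theta(\partial^sG;\bC e_n,L_{n-1})\big).
\]
This has norm at most $2^{-n}$ for $n>m$, so $(\Theta_n)$ converges in norm to an operator within $2^{-m}$ of $\Theta_m$. The compression of $\Theta_n$ to $L_n$ is $G_{L_n}$, so the limit is $G_E$.
\end{proof}

\begin{lem}\label{lem:stabilize}
Let $\G$ be a finite set of operators of positive degree. There is an infinite dimensional closed subspace $E$ such that for each $G\in\G$, of bidegree $(p,q)$ say, $G_E$ is negligible if $p\neq q$, and is the sum of a multiple of $\Pi_p$ and a negligible operator if $p=q$.
\end{lem}

\begin{proof}
Choose $e_1,e_2,\ldots$ successively, each good for every $G\in\G$. The compression of $\Theta(G;M_m,L_m)$ to $M_m$ is zero if $p\neq q$, and is $\Pi_p$ times the scalar $\partial^pG$ if $p=q$. Now apply Lemma \ref{lem:telescope} for every $m$.
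\end{proof}

\begin{lem}\label{lem:generic}
Let $\V$ be a subspace of $\B(F^rH)$ that is not contained in a finitely generated ideal. For every $k\geq1$ there is a nonzero continuous real-polynomial function $f_k$ on $H^k$ with the following property. If $x_1,\ldots,x_k$ are linearly independent with span $L$ and $f_k(x_1,\ldots,x_k)\neq0$, then for every $T\in\B(F^rL)$ there is $A\in\V$ such that
\[
A_L=T\qquad\text{and}\qquad(\partial^sA)_L=0\quad\text{for }1\leq s\leq r.
\]
\end{lem}

\begin{proof}
Consider the type with $\A(H)=\B(F^rH)\oplus\B(F^{r-1}H)\oplus\cdots\oplus\bC$, and the subspace
\[
\widetilde\V=\{(A,\partial A,\ldots,\partial^rA):A\in\V\}\subseteq\A(H).
\]
Identify $H^k$ with $\B(\bC^k,H)$, and let $f_k$ be given by Lemma \ref{lem:diagonal} for $\widetilde\V$. Suppose that $f_k(X)\neq0$, and let $\mu$ be a functional annihilating $\widetilde\V[X]$. If $\mu$ were nonzero on the first summand, which is the only one of degree $r$, then Lemma \ref{lem:taylor} would give $\V\subseteq\J(\G)$ for a finite set $\G$ of tensors of positive degree. Multiplying on both sides by $\Pi_r$ would place $\V$ in the ideal generated by the operators $\Pi_qG\Pi_p$ for $G\in\G$, contrary to assumption. Hence $\widetilde\V[X]$ contains the first summand of $\A(\bC^k)$. If $X$ is injective, the same is then true of $\widetilde\V_L$ and $\A(L)$.
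\end{proof}

\begin{prop}\label{prop:clique}
Let $r\geq1$. For a subspace $\V\subseteq\B(F^rH)$, the following are equivalent.
\begin{enumerate}
\item $\V$ has an infinite quantum clique.
\item $\V$ has a quantum $k$-clique for every $k$.
\item $\V$ is not contained in a finitely generated ideal.
\end{enumerate}
\end{prop}

\begin{proof}
Every finite dimensional subspace of a clique is a clique, so (1) implies (2). If $\V\subseteq\langle\G\rangle_r$, then by Lemma \ref{lem:compression} every subspace of sufficiently large dimension contains a $2r$-dimensional subspace $E$ with $\V_E\subseteq\cL^r_{r-1}(E)$. By Example \ref{ex:distinct}, $E$ is not a clique. Hence (2) implies (3).

Assume (3), and take $(f_k)$ from Lemma \ref{lem:generic}. We inductively choose linearly independent vectors $x_n$, with Gram--Schmidt orthonormalization $(e_n)$, and finite sets $\mathcal S_n\subseteq\V$, such that the following hold.
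\begin{enumerate}
\item[(a)] For every $k\geq n$, the function $f_k(x_1,\ldots,x_n,\,\cdot\,)$ is not identically zero.
\item[(b)] The vector $e_n$ is good for every member of $\mathcal S_1\cup\cdots\cup\mathcal S_{n-1}$.
\item[(c)] For every matrix unit $T\in\B(F^rL_n)$ there is $A\in\mathcal S_n$ with $A_{L_n}=T$ and $(\partial^sA)_{L_n}=0$ for all $s\geq1$.
\end{enumerate}
Matrix units are taken with respect to the orthonormal basis obtained by normalizing the vectors $\Pi_r(e_{i_1}\otimes\cdots\otimes e_{i_r})$, with the indices in increasing order and repetitions allowed only in the symmetric case.

Suppose the first $n-1$ steps are complete. The vectors $x_n\notin L_{n-1}$ satisfying (b) form a nonempty open subset of $H$. For each $k\geq n$, the vectors $x_n$ violating (a) lie in the zero set of a nonzero continuous real polynomial, which is nowhere dense. By the Baire category theorem, we can satisfy both (a) and (b). In particular $f_n(x_1,\ldots,x_n)\neq0$, so Lemma \ref{lem:generic} provides $\mathcal S_n$.

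Let $E$ be the closed span of $(e_n)$, and let $T$ be a matrix unit of $\B(F^rE)$. For all large $n$ we have $T\in\B(F^rL_n)$, and the operator $A$ in (c) satisfies $\Theta(A;M_n,L_n)=T$. By (b) and Lemma \ref{lem:telescope}, $\|A_E-T\|\leq2^{-n}$. Hence the norm closure of $\V_E$ contains every compact operator on $F^rE$, and $E$ is an infinite quantum clique.
\end{proof}

\begin{lem}\label{lem:unique}
A subspace cannot be almost homogeneous for $\V$ of two different orders.
\end{lem}

\begin{proof}
We may assume that the subspace is $H$. If $j\geq1$ is the larger of two orders, then there are a weakly dense subspace $\W\subseteq\B(F^jH)$ and a finite set $\K$ of negligible operators such that
\begin{equation}\label{eq:two}
\W\odot\Pi_{r-j}\subseteq\B(F^{j-1}H)\odot\Pi_{r-j+1}+\langle\K\rangle_r.
\end{equation}

We have a product rule $\partial(G\odot C)=\alpha\,\partial G\odot C+\beta\,G\odot\partial C$, where $\alpha,\beta$ depend only on the bidegrees, and $\beta\neq0$ if $C$ has bidegree $(p,q)$ with $pq\neq0$. Indeed, $a(h_n)(G\odot C)a^*(h_n)$ is obtained by inserting $h_n$ in one position on each side of $G\otimes C$. The terms with both positions in the same factor give the two stated terms. The others are tensor products of bounded weakly null sequences, so they tend weakly to zero.

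Next, if $K$ is negligible of bidegree $(s,s)$, then $\partial^sK=0$. Indeed, $\partial^sK$ is an iterated limit of $\langle K\xi,\xi\rangle$ for $\xi=a^*(h_{n_s})\cdots a^*(h_{n_1})1$, and the distance from $\xi$ to $F^sM$ tends to zero for every closed subspace $M$ of finite codimension.

Let $\G$ consist of $I_H$ and the nonzero operators $\partial^sK$ for $K\in\K$ and $s\geq0$. This is a finite set of operators of positive degree. By the product rule, $\partial^{r-j}$ maps the right side of \eqref{eq:two} into $\langle\G\rangle_j$. It maps $B\odot\Pi_{r-j}$ to a nonzero multiple of $B$ plus an element of $\langle\{I_H\}\rangle_j$. Hence $\W\subseteq\langle\G\rangle_j$. Since $H$ is an infinite quantum clique for $\W$, this contradicts Proposition \ref{prop:clique}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use induction on $r$, starting with the trivial case $r=0$ and $C_0=1$. Put $m=C_{r-1}k^{\gamma_{r-1}}$ and $C_r=2r4^rC_{r-1}^{2r-1}$, so that $C_rk^{\gamma_r}=2r4^rk^{2r}m^{2r-1}$. By Lemma \ref{lem:upper}, either $\V$ has a quantum $k$-clique and we are done, or there is an $m$-dimensional subspace $M$ with $\V_M\subseteq\cL^r_{r-1}(M)$. In the latter case
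\[
\V'=\{B\in\B(F^{r-1}M):B\odot I\in\V_M\}
\]
is an operator system with $\V'\odot I=\V_M$. By induction, $\V'_E=\cL^{r-1}_j(E)$ for some $j$ and some $k$-dimensional subspace $E\subseteq M$. Then $\V_E=\V'_E\odot I=\cL^r_j(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Combine Lemmas \ref{lem:upper} and \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Decompose the unit of $\Gamma_r$ into orthogonal primitive idempotents. This gives a type $\A$, depending only on $r$, such that summing the coordinates identifies $\A(H)$ with $\B(H^{\otimes r})$. By Proposition \ref{prop:types}, there are a $k$-dimensional subspace $E$ and a natural map $\theta:\A'\to\A$ with $\V_E=\theta(\A'(E))$. Each summand of $\A'(E)$ is the range of a pattern $B\mapsto\pi\cdot B$, and sums and compositions of patterns are patterns. Hence $\V_E$ is canonical.
\end{proof}

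\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Proposition \ref{prop:clique}, exactly one of (1) and (2) holds. We prove by induction on $r\geq0$ that every subspace $\V\subseteq\B(F^rH)$ containing the identity has an almost homogeneous subspace, which can be taken of order less than $r$ in case (2). The case $r=0$ is trivial, and an infinite quantum clique is almost homogeneous of order $r$.

Suppose then that $\V\subseteq\langle\G\rangle_r$. By Lemma \ref{lem:stabilize}, there are an infinite dimensional closed subspace $M$ and a finite set $\K_1$ of negligible operators over $M$ such that
\[
\V_M\subseteq\B(F^{r-1}M)\odot I+\langle\K_1\rangle_r.
\]
The subspace $\V'=\{B\in\B(F^{r-1}M):B\odot I\in\V_M+\langle\K_1\rangle_r\}$ contains the identity and satisfies
\[
\V_M+\langle\K_1\rangle_r=\V'\odot I+\langle\K_1\rangle_r.
\]
By induction, there are an infinite dimensional closed subspace $E\subseteq M$, an integer $j\leq r-1$, a weakly dense subspace $\W\subseteq\B(F^jE)$ and a finite set $\K_2$ of negligible operators over $E$ such that
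\[
\V'_E+\langle\K_2\rangle_{r-1}=\W\odot\Pi_{r-1-j}+\langle\K_2\rangle_{r-1}.
\]
Compressions of negligible operators are negligible, so $\K=(\K_1)_E\cup\K_2$ consists of negligible operators. Compress the first equality to $E$, multiply the second by $I$, and add $\langle\K\rangle_r$ to both. This gives
\[
\V_E+\langle\K\rangle_r=\V'_E\odot I+\langle\K\rangle_r=\W\odot\Pi_{r-j}+\langle\K\rangle_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:channel}]
If $\V$ is the operator system of the channel, then its restriction to states on $F^rE$ has operator system $\V_E$. By Theorem \ref{thm:finite}, we can arrange that $\V_E=\cL^r_j(E)$. The channel that discards $j$ particles has Kraus operators $T_\xi=(\xi^*\otimes I^{\otimes(r-j)})|_{F^rE}$, where $\xi$ runs through an orthonormal basis of $E^{\otimes j}$. The products $T_\xi^*T_\eta=\Pi_r(\xi\eta^*\otimes I^{\otimes(r-j)})\Pi_r$ span $\cL^r_j(E)$.
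\end{proof}

\end{document}
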